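\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\ir}{\mathsf{i}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\bs}{\mathsf{s}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\koz}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

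\begin{document}

\title[Self-extensions and complete intersections]{Self-extensions of arbitrary modules\\ characterize complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burke showed that, over a ring with Noetherian cohomology, an arbitrary module whose self-extensions eventually vanish has finite injective dimension. We find all commutative Noetherian rings with this property: they are the locally complete intersection rings of finite Krull dimension. In particular, every Gorenstein local ring that is not a complete intersection has a module of infinite injective dimension with no self-extensions in positive degrees. For associative rings with Noetherian cohomology, we also extend Burke's theorem to unbounded complexes and make it an equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a ring with Noetherian cohomology over a graded ring $S$, as recalled in \ref{operators}, and let $M$ be a complex with $H^n(M)=0$ for $n\gg0$. Burke \cite[4.2]{Bu} proved that $M$ has finite injective dimension if $\Ext^*_R(M,M)$ is $S^+$-torsion. Thus, over such a ring, any module with $\Ext^i_R(M,M)=0$ for $i\gg0$ has finite injective dimension, whether or not it is finitely generated. His commutative examples are the quotients of regular rings of finite Krull dimension by regular sequences.

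Our main result says exactly which commutative Noetherian rings satisfy this conclusion.

\begin{thmA}
For a commutative Noetherian ring $R$ the following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $R$ is locally complete intersection and has finite Krull dimension.
\item Every $R$-module $M$ with $\Ext^i_R(M,M)=0$ for $i\gg0$ has finite injective dimension.
\item Every $R$-module $M$ with $\Ext^i_R(M,M)=0$ for all $i\ge1$ has finite injective dimension.
\item $R$ is Gorenstein of finite Krull dimension, and for all $R$-modules $M,N$, if $\Ext^i_R(M,N)=0$ for $i\gg0$, then $\Ext^i_R(M,N)=0$ for $i>\dim R$.
\end{enumerate}
When these hold and $d=\dim R$, a module $M$ has finite injective dimension as soon as there is an even integer $2n>d$ with $\Ext^i_R(M,M)=0$ for $2n\le i\le 2n+d$.
\end{thmA}

Condition (1) means that each completion $\widehat{R_\fp}$ is a regular local ring modulo a regular sequence. The ring $R$ itself need not be a quotient of a regular ring \cite{HeJ}, so (1)$\Rightarrow$(2) is not covered by Burke's application. For finitely generated modules over local complete intersections, (2) and (4) are known; see \cite{ADS,AB,HuJ}. The substantial part of the theorem is (3)$\Rightarrow$(1). It shows that Burke's hypothesis is often necessary:

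\begin{Corollary}\label{cor1}
Let $R$ be a quotient of a regular local ring, for instance a complete local ring. Then $R$ has Noetherian cohomology if and only if every $R$-module $M$ with $\Ext^i_R(M,M)=0$ for $i\gg0$ has finite injective dimension.
\end{Corollary}

Nothing of the kind is true for finitely generated modules. For these, (2) holds over all Gorenstein local rings with $\fm^3=0$ \cite{HSV}, and (4) defines the AB rings, which properly contain the complete intersections \cite{HuJ}. Jorgensen and \c{S}ega \cite{JS} found particular Gorenstein rings that are not AB. Theorem A shows that, once all modules are allowed, every Gorenstein local ring other than a complete intersection fails (4). It also decides, for each commutative Artinian Gorenstein ring, the version of the Auslander--Reiten conjecture for arbitrary modules considered in \cite{Li}:

\begin{Corollary}\label{cor2}
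An Artinian Gorenstein local ring is a complete intersection if and only if every module $M$ with $\Ext^i_R(M,M)=0$ for all $i\ge1$ is free.
\end{Corollary}

For comparison, Schulz \cite{Sc} gave a noncommutative self-injective algebra over which (2) fails. Noncommutative counterexamples to the conjectures of Auslander--Reiten and Tachikawa were recently constructed by OpenAI \cite{OA}. B\"ohmler and Marczinzik \cite{BM} found a commutative Artinian Gorenstein ring with a finitely generated non-free module whose first two self-extension groups vanish. Our modules are infinitely generated, and we make no claim about the commutative conjecture for finitely generated modules. Different characterizations of complete intersections, by proxy small objects, are given in \cite{Po,HLLP}.

In Burke's general setting we remove the condition on the cohomology of $M$ and obtain a converse.

\begin{thmB}
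Let $R$ be an associative ring with Noetherian cohomology over $S$, and let $M$ be any $R$-complex. Then $\Ext^*_R(M,M)$ is $S^+$-torsion if and only if $M$ lies in the thick subcategory of $\D(R)$ generated by the complexes of injective modules with zero differential.
\end{thmB}

This contains Burke's theorem, see \ref{recover}, and our proof uses that theorem.

As in \cite{Bu}, we work in the homotopy category of injective modules, which is reviewed in Section 2. Section 3 treats Theorem B and the complete intersection case of Theorem A. In Section 4 we use the homotopy Lie algebra of a local ring that is not a complete intersection to build a flat module, over a subalgebra of $\Ext^*_R(k,k)$, that has only scalar endomorphisms. In Section 5 this module is used to show that a complex obtained by killing all self-extensions is not zero. The corollaries are proved in Section 6.

Several techniques are borrowed. Koszul objects and localization are used as in \cite{BIK,Bu,St}, and the process of killing extensions is that of Eklof and Trlifaj \cite{ET}. Lemma \ref{depth} and Proposition \ref{central} follow the work of F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas on depth \cite{FHJLT}. Lemma \ref{wide} is a transfinite form of Ringel's simplification \cite{Ri}.

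\section{Background}

In this section $R$ is a left Noetherian ring. Modules are not assumed to be finitely generated.

\begin{chunk}\label{kinj}
We write $\K$ for the homotopy category of complexes of injective $R$-modules, and $\Hom^*_\K(X,Y)=\bigoplus_i\Hom_\K(X,\Sigma^iY)$. A semi-injective resolution of a complex $M$ is denoted $\ir M$, and we identify $\D(R)$ with the subcategory of semi-injective complexes. By \cite[2.1, 2.3]{Kr}, the category $\K$ is compactly generated, its compact objects are the $\ir M$ with $H^*(M)$ finitely generated, and
\[\Hom^*_\K(\ir M,Y)\cong H^*\Hom_R(M,Y)\]
for $M$ bounded and $Y\in\K$. We call $X\in\K$ \emph{self-orthogonal} if $\Hom_\K(X,\Sigma^iX)=0$ for all $i\ge1$.
\end{chunk}

\begin{chunk}\label{hfunctor}
Let $(R,\fm,k)$ be a commutative local ring and $E=\Ext^*_R(k,k)$. For $Y\in\K$ set
\[\h(Y)=\Hom^*_\K(\ir k,Y)\cong H^*\Hom_R(k,Y).\]
This is a graded right $E$-module. The functor $\h$ is cohomological, and it commutes with direct sums and with unions of chains of complexes of injectives. Let $K(y)$ be the Koszul complex on a finite sequence $y$ in $\fm$ such that $R/(y)$ has finite length. Then:
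\begin{enumerate}[\quad(1)]
\item The inclusion $Y\to Y\otimes K(y)$ induces an injection on $\h$.
\item If $\h(Y)=0$, then $Y\otimes K(y)=0$ in $\K$.
\end{enumerate}
The first holds because $y$ annihilates $\Hom_R(k,Y)$. For the second, let $C$ be compact. Then $C\otimes K(y)^*$ is compact with cohomology of finite length, so it lies in the thick subcategory generated by $\ir k$. Hence $\Hom^*_\K(C,Y\otimes K(y))\cong\Hom^*_\K(C\otimes K(y)^*,Y)=0$.
\end{chunk}

\begin{chunk}\label{gor}
Let $R$ be a commutative Gorenstein ring of finite Krull dimension $d$. A module then has finite injective dimension exactly when it has finite projective dimension. The modules of cycles of acyclic complexes of injectives are the Gorenstein injective modules, and every $d$th cosyzygy is one; see \cite[Chapters 9 and 10]{EJ}. Dimension shifting gives the following standard facts.
\begin{enumerate}[\quad(1)]
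\item If $X,Y\in\K$ are acyclic, then $\Hom_\K(X,\Sigma^iY)\cong\Ext^i_R(Z^0X,Z^0Y)$ for $i\ge1$. Moreover $X=0$ in $\K$ if and only if $Z^0X$ has finite injective dimension.
\item For each module $M$ there is an acyclic $\tr M\in\K$ that agrees with $\ir M$ in degrees $\ge d$. It is zero in $\K$ if and only if $M$ has finite injective dimension, and $\Hom_\K(\tr M,\Sigma^i\tr N)\cong\Ext^i_R(M,N)$ for $i>d$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{eklof}
A module or complex $Z$ is \emph{filtered by} a class of objects if it is the union of a continuous well-ordered chain $(Z_\alpha)$, with $Z_0=0$, in which each $Z_{\alpha+1}/Z_\alpha$ is zero or isomorphic to a member of the class. For complexes of injectives, we require the inclusions to split in each degree.

If $\Hom_\K(Z_{\alpha+1}/Z_\alpha,Y)=0$ for all $\alpha$, then $\Hom_\K(Z,Y)=0$. Indeed, the obstruction to extending a nullhomotopy of a chain map $Z\to Y$ from $Z_\alpha$ to $Z_{\alpha+1}$ lies in the first group. This is Eklof's lemma.
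\end{chunk}

\begin{prop}\label{cells}
For each $X\in\K$ there is an exact triangle $Z\to X\to W\to$ such that $W$ is self-orthogonal and $Z$ is filtered by direct sums of complexes $\Sigma^{-n}X$ with $n\ge1$. If $X$ is acyclic, so is $W$.
\end{prop}

\begin{proof}
Fix an infinite regular cardinal $\kappa$ larger than the cardinality of $\bigoplus_iX^i$. Set $W_0=X$. Let $W_{\alpha+1}$ be the cone of the canonical map $\bigoplus\Sigma^{-n}X\to W_\alpha$, where the sum runs over all $n\ge1$ and all chain maps $\Sigma^{-n}X\to W_\alpha$. Take unions at limit ordinals, and put $W=W_\kappa$ and $Z=\Sigma^{-1}(W/X)$. These are complexes of injectives since $R$ is Noetherian, $Z$ has the required filtration, and $W$ is acyclic if $X$ is.

For $n\ge1$, a chain map $\Sigma^{-n}X\to W$ has image in some $W_\alpha$, and so becomes nullhomotopic in $W_{\alpha+1}$. For $i\ge1$ the complex $\Sigma^{-i}W$ is filtered by sums of such $\Sigma^{-n}X$. Hence $\Hom_\K(\Sigma^{-i}W,W)=0$ by \ref{eklof}.
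\end{proof}

\section{Cohomology operators}

\begin{chunk}\label{operators}
Let $S=\bigoplus_{i\ge0}S^i$ be a commutative graded Noetherian ring of finite Krull dimension, with a homomorphism to the graded center of $\K$. Thus a homogeneous $s\in S$ gives natural maps $s_X\colon X\to\Sigma^{|s|}X$. Following \cite{Bu}, $R$ has \emph{Noetherian cohomology} over $S$ if $\Hom^*_\K(C,C)$ is a Noetherian $S$-module for each compact $C$. Such a ring is left Noetherian \cite[3.3]{Bu}.

Let $\bs=s_1,\dots,s_r$ be homogeneous generators of $S^+=\bigoplus_{i\ge1}S^i$. Write $X\koz s$ for the cone of $s_X$, and $X\koz\bs$ for the iterated cone. When $R$ has Noetherian cohomology over $S$, the following hold by \cite[3.4, 3.5, 4.2]{Bu}.
\begin{enumerate}[\quad(1)]
\item A power of $S^+$ annihilates $\Hom^*_\K(Y,X\koz\bs)$.
\item If $\Hom^*_\K(X,Y)$ is $S^+$-torsion and $\Hom^*_\K(X\koz\bs,Y)=0$, then $\Hom^*_\K(X,Y)=0$.
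\item If $C$ is compact, then $C\koz\bs$ is in the thick subcategory generated by $\ir R$.
\item If $H^n(M)=0$ for $n\gg0$ and $\Ext^*_R(M,M)$ is $S^+$-torsion, then $M$ has finite injective dimension.
\end{enumerate}
If $R$ is a regular local ring modulo a regular sequence of length $c$, then $R$ has Noetherian cohomology over $R[\chi_1,\dots,\chi_c]$, where $|\chi_i|=2$; see \cite[5.1]{Bu}.
\end{chunk}

\begin{proof}[Proof of Theorem B]
Let $\I$ be the thick subcategory in the statement. Note that $\Ext^*_R(M,M)$ is $S^+$-torsion precisely when a power of $S^+$ kills the identity of $M$. The complexes with this property form a thick subcategory. Let $J$ be a complex of injectives with zero differential, and let $s\in S^+$ be homogeneous. Since $s_R=0$, the map $s_J$ is zero on $H^*(J)=\Ext^*_R(R,J)$. Maps into shifts of $J$ are determined by their effect on cohomology, so $s_J=0$. This proves the ``if'' part.

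For the converse, define subcategories of $\D(R)$ by $\C_r=\I$ and
\[\C_{i-1}=\{X\mid X\koz s_i\in\C_i\}.\]
If $\C_i$ is thick, then $\C_{i-1}$ consists of the objects on which $s_i$ is invertible in $\D(R)/\C_i$, so it is thick by the five lemma. An object of $\C_{i-1}$ on which $s_i$ is nilpotent therefore lies in $\C_i$. Hence it is enough to show that $\C_0=\D(R)$, that is, $X\koz\bs\in\I$ for all $X$.

Every complex is an extension of two complexes with zero differential, so we may assume $X=\prod_j\Sigma^{-j}N_j$ for modules $N_j$. Let $N=\prod_jN_j$. Products of exact triangles are exact, so we may take
\[N\koz\bs=\prod_j(N_j\koz\bs)\qquad\text{and}\qquad X\koz\bs=\prod_j\Sigma^{-j}(N_j\koz\bs).\]
The complex $N\koz\bs$ has bounded cohomology, and it has finite injective dimension by \ref{operators}(1) and (4). So there are integers $a\le b$ such that each of its summands $N_j\koz\bs$ is isomorphic to a complex of injectives concentrated in degrees $a$ to $b$. Filtering these complexes by degree gives $X\koz\bs$ a finite filtration whose quotients are complexes of injectives with zero differential. Thus $X\koz\bs\in\I$.
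\end{proof}

\begin{remark}\label{recover}
Let $M\in\I$. By induction on the way $M$ is built, there is a $t\ge1$ such that any composite of $t$ maps ending at $M$, each zero on cohomology, vanishes. Suppose $H^n(M)=0$ for $n>a$, and set $J=\ir M$. The inclusion $J^{\ge a+t}\to\dots\to J^{\ge a+1}\to J$ is such a composite. For $i\ge a+t$ and any module $N$, each map $\Sigma^{-i}N\to J$ factors through it, so $\Ext^i_R(N,M)=0$. Thus $M$ has finite injective dimension, and Theorem B contains \ref{operators}(4).
\end{remark}

In the next result, cohomology operators are only available after completing at a prime. The point is to choose the prime so that no information is lost.

\begin{theorem}\label{lci}
Let $R$ be a commutative Noetherian locally complete intersection ring, and let $X\in\K$ be acyclic and nonzero. There is a prime $\fp$ such that, for every $n\ge1$, one has $\Hom_\K(X,\Sigma^iX)\ne0$ for some $i$ with $2n\le i\le2n+\dim R_\fp$.
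\end{theorem}

\begin{proof}
Among the finite sequences $y$ in $R$ with $X\otimes K(y)\ne0$ in $\K$, choose one for which the ideal $\fp=(y)$ is maximal. Elements of $\fp$ act as zero on $X\otimes K(y)$. An element $r\notin\fp$ acts invertibly, because its cone is $X\otimes K(y,r)=0$. So $\fp$ is prime. Applying $\Hom^*_\K(C,-)$ for compact $C$ shows that $X\otimes K(y)\to X_\fp\otimes K(y)$ is an isomorphism in $\K$.

Set $T=\Hom_R(X,X)$, and let $\iota\colon T_\fp\to\Hom_R(X,X_\fp)$ be the natural map. By the above, $\iota\otimes K(y)$ is a quasi-isomorphism. Hence so is $\iota\otimes^{\mathbf L}k(\fp)$, and hence so is $\iota\otimes K(x)$, where $x=x_1,\dots,x_h$ is a system of parameters of $R_\fp$.

Suppose that $H^i(T)=0$ for $2n\le i\le2n+h$. Then $H^{2n}(T_\fp\otimes K(x))=0$. After replacing $R$ and $X$ by $R_\fp$ and $X_\fp$, we have a local ring $(R,\fm,k)$ and
\[\Hom_\K(X,\Sigma^{2n}Y)=0,\qquad\text{where } Y=X\otimes K(x).\]
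Also $\h(X)\neq0$ by \ref{hfunctor}(2), since $X\otimes K(y)\ne0$.

Let $\Gamma X$ be the $\fm$-torsion subcomplex of $X$. It consists of injectives and $\h(\Gamma X)=\h(X)$. By \ref{hfunctor}(2), applied to $X/\Gamma X$, we have $Y\cong\Gamma X\otimes K(x)$. The complex $\Gamma X$ is acyclic: it is the union of the complexes $\Hom_R(R/(x_1^j,\dots,x_h^j),X)$, and these are acyclic because $R$ is Cohen--Macaulay, so that each $R/(x_1^j,\dots,x_h^j)$ has a finite free resolution.

Complexes of $\fm$-torsion injectives, and the maps between them, are the same over $R$ and over $\widehat R$. So the ring of operators $S=\widehat R[\chi_1,\dots,\chi_c]$ acts on $\ir k$, $\Gamma X$ and $Y$. Let $\eta\colon X\to Y$ be the inclusion, and let $s\in S^{2n}$. Then $s_Y\eta=0$, so for $\alpha\in\h(X)$ we get
\[\eta\,\alpha\, s_{\ir k}=s_Y\,\eta\,\alpha=0.\]
By \ref{hfunctor}(1) this gives $\alpha s_{\ir k}=0$. Thus $\h(\Gamma X)$ is $S^+$-torsion. Since $\Gamma X$ is acyclic, \ref{operators}(3) over $\widehat R$ gives $\Hom^*_\K(\ir k\koz\chi,\Gamma X)=0$. Now \ref{operators}(2) yields $\h(\Gamma X)=0$, a contradiction.
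\end{proof}

\section{The homotopy Lie algebra}

Throughout this section $(R,\fm,k)$ is a commutative Noetherian local ring that is not a complete intersection, and $E=\Ext^*_R(k,k)$. Modules over $E$ and its subalgebras are graded right modules, Ext is taken in the graded sense, and $V(i)^j=V^{i+j}$. Brackets are graded commutators. There is no restriction on the characteristic of $k$.

\begin{chunk}\label{lie}
The algebra $E$ is the enveloping algebra $U(L)$ of a graded Lie algebra $L=\bigoplus_{i\ge1}L^i$, with a square on odd elements, and each $L^i$ is finite dimensional \cite[\S10.1, 10.2.1]{Av}. Since $R$ is not a complete intersection, $L^i\ne0$ for all $i\ge1$, by a theorem of Halperin \cite{Ha}.

We regard $E$ as a Hopf algebra in which $L$ is primitive. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the filtration of $E$ by word length in $L$ has associated graded algebra
\[\operatorname{gr}E=\Sym(L^{\mathrm{even}})\otimes\Lambda(L^{\mathrm{odd}}).\]
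We write $\sigma(a)\in\operatorname{gr}E$ for the leading term of $a$. Each $L^{\ge p}$ is an ideal of $L$, so $L^{\geq p}$ and $U(L^{\ge p})$ are stable under the adjoint action of $E$.

In positive characteristic there are primitives outside $L$. Let $\xi\ne0$ be a homogeneous primitive in $U(L^{\ge p})$. It acts by commutators in the adjoint action, so $[\xi,L]\subseteq L$. Also $\sigma(\xi)$ is primitive in $\operatorname{gr}E$. Hence $\xi\in L$ if $\xi$ has odd degree, while if $\xi$ has even degree then $\sigma(\xi)$ is a nonconstant polynomial in even elements of $L^{\ge p}$.
\end{chunk}

The next lemma is a weak form of the depth theorem of \cite{FHJLT}. We include a proof.

\begin{lemma}\label{depth}
One has $\Ext^*_E(k,E)\ne0$.
\end{lemma}

\begin{proof}
Let $C_0$ be the injective hull of $k$, so that $\h(C_0)=k$. It is a union of modules of finite length, so it lies in the localizing subcategory of $\K$ generated by $\ir k$. Also $\Hom^*_\K(C_0,\ir k)=\Ext^*_R(C_0,k)$ is nonzero: it is the dual of $\Tor^R_*(k,C_0)$, and so is $\Ext^*_R(k,\widehat R)\ne0$.

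Choose triangles $F_s\to C_s\to C_{s+1}\to\Sigma F_s$, where $F_s$ is a sum of shifts of $\ir k$ and $\h(F_s)\to\h(C_s)$ is onto. The modules $\h(C_s)$ are shifts of syzygies of $k$ over $E$. The homotopy colimit of the $C_s$ is in the same localizing subcategory and is killed by $\h$, so it is zero.

Suppose $\Ext^*_E(k,E)=0$. Let $f_0\colon C_0\to\Sigma^j\ir k$ be any map; then $\h(f_0)=0$. A map $f_s\colon C_s\to\Sigma^j\ir k$ with $\h(f_s)=0$ vanishes on $F_s$, so it extends to a map $f'$ on $C_{s+1}$. Since $\Ext^1_E(\h(C_s),E)=0$, the map $\h(f')$ extends to $\h(\Sigma F_s)$, and the extension is induced by a map $\Sigma F_s\to\Sigma^j\ir k$. Subtracting this from $f'$ gives an extension $f_{s+1}$ of $f_s$ with $\h(f_{s+1})=0$. So $f_0$ factors through the homotopy colimit and is zero. This contradicts $\Hom^*_\K(C_0,\ir k)\ne0$.
\end{proof}

\begin{prop}\label{central}
There is an $n\ge1$ such that $[\xi,L^{\ge p}]\ne0$ for every nonzero homogeneous primitive $\xi\in U(L^{\ge n})$ and every $p$.
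\end{prop}

\begin{proof}
Suppose not. We first show that for each $n$ there are an integer $p$ and a nonzero graded space $J$ of primitives in $U(L^{\ge n})$ such that
\[[L,J]\subseteq J,\qquad[J,L^{\ge p}]=0,\qquad[J,J]=0.\]
By assumption, for some $p$ the space $J'$ of primitives of $U(L^{\ge n})$ commuting with $L^{\ge p}$ is nonzero. It satisfies $[L,J']\subseteq J'\cap L$. If $J'\cap L^{\ge p}\ne0$, take this to be $J$. Otherwise $[L,J']$ lives in degrees less than $p$. Then repeatedly bracketing an element of $J'$ with elements of $L$ leads to a nonzero homogeneous element that commutes with $L$, and we let $J$ be its span.

Choose such spaces $J_i$ for integers $n_1<n_2<\cdots$, with $n_{i+1}$ larger than the integer $p$ attached to $J_i$. Then $[J_i,J_l]=0$ for all $i,l$. So any infinite family of the $J_i$ generates a graded-commutative normal Hopf subalgebra $C$ of $E$. The algebra $E$ is free over $C$ by \cite[4.4]{MM}, and \cite[XVI.6.1]{CE} gives a spectral sequence
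\[\Ext^a_{E/EC^+}(k,\Ext^b_C(k,E))\Longrightarrow\Ext^{a+b}_E(k,E).\]
We will contradict Lemma \ref{depth} by choosing the family so that $\Ext^*_C(k,E)=0$.

Suppose first that, for infinitely many $i$, the subalgebra generated by $J_i$ contains a nonzero primitive $\xi_i$ of even degree. By \ref{lie}, after passing to a subsequence, the $\sigma(\xi_i)$ are nonconstant polynomials in disjoint sets of even variables. They form a regular sequence on $\operatorname{gr}E$, so the $\xi_i$ form an infinite regular sequence on the $C$-module $E$. The $\xi_i$ are central in $C$ and annihilate $k$, so the usual induction on the length of a regular sequence gives $\Ext^*_C(k,E)=0$.

Otherwise, after discarding finitely many indices, each $J_i$ is concentrated in odd degrees. Its homogeneous elements lie in $L$, and they have square zero because their squares are even primitives. By PBW, $C$ is an exterior algebra on infinitely many elements $x_1,x_2,\dots$. The subalgebra $C_t=\Lambda(x_1,\dots,x_t)$ is self-injective and $E$ is free over it, so
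\[\Ext^*_{C_t}(k,E)=\Hom_{C_t}(k,E)=Ex_1\cdots x_t.\]
In each internal degree this vanishes for $t\gg0$. The Milnor exact sequence for $C=\bigcup_t C_t$ now gives $\Ext^*_C(k,E)=0$.
\end{proof}

Fix $n$ as in Proposition \ref{central}, and set $A=U(L^{\ge n})$.

\begin{lemma}\label{sequence}
There are homogeneous elements $e_1,e_2,\dots$ of $A$ such that:
\begin{enumerate}[\quad\rm(1)]
\item $\sigma(e_j)$ is a positive power of a nonzero $z_j\in L$ of even degree, and $|z_1|<|z_2|<\cdots$;
\item for each $p$, one has $e_j\in U(L^{\ge p})$ for $j\gg0$;
\item for each nonzero homogeneous primitive $\xi\in A$, one has $[\xi,e_j]\ne0$ for infinitely many $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be as in (3) and let $p\ge n$. We claim there is a homogeneous $e\in U(L^{\ge p})$ such that $[\xi,e]\ne0$ and $\sigma(e)$ is a power of an even element of $L^{\ge p}$.

This is clear unless $\xi$ commutes with all even elements of $L^{\ge p}$, so assume that it does. By Proposition \ref{central} there is an odd $x\in L^{\ge p}$ with $[\xi,x]\ne0$. Using \ref{lie}, choose a nonzero even $z\in L^{\ge p}$, an integer $s\ge3$ with $s|z|>2|x|+|\xi|$, and a nonzero $y\in L$ of degree $s|z|-|x|$. Put $e=z^s+xy$. Then $\sigma(e)=z^s$, and
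\[[\xi,e]=[\xi,x]\,y\pm x\,[\xi,y].\]
This is nonzero by PBW, because $|x|<|x|+|\xi|<|y|<|y|+|\xi|$. The claim follows.

Now run through the degrees $t\ge n$, visiting each infinitely often. At a visit to $t$, use the claim to append elements to the sequence until no nonzero primitive in $A^t$ commutes with all the elements appended during this visit. Finitely many suffice, since $A^t$ is finite dimensional. In each use of the claim, take $p$ larger than the degrees of all earlier $z_j$.
\end{proof}

\begin{chunk}\label{defN}
By \ref{sequence}(1), each $e_j$ has even degree and is a non-zero-divisor on both sides of $A$. Moreover, for $j\ne l$ and $c\in A$,
\begin{equation}\tag{$*$}\label{coprime}
ce_j\in e_lA\quad\Longrightarrow\quad c\in e_lA.
\end{equation}
Indeed, $\sigma(e_j)$ is a non-zero-divisor modulo $\sigma(e_l)$. So $\sigma(c)$ is divisible by $\sigma(e_l)$, and one concludes by induction on the word length of $c$.

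Let $N$ be the colimit of the left multiplications
\[A\xrightarrow{\ e_1\ }A(|e_1|)\xrightarrow{\ e_2\ }A(|e_1|+|e_2|)\longrightarrow\cdots.\]
Thus $N$ is the union of free submodules $g_jA$, for $j\ge0$, with $|g_0|=0$ and $g_{j-1}=g_je_j$. Each $e_j$ acts injectively on $N$, and so on any module filtered by shifts of $N$.
\end{chunk}

\begin{prop}\label{brick}
Every homogeneous endomorphism of the $A$-module $N$, of any degree, is multiplication by an element of $k$.
\end{prop}

\begin{proof}
Let $f$ be an endomorphism of degree $t$, and choose $i$ with $f(g_0)\in g_iA$. We claim that $f(g_j)\in g_jA$ for $j\ge i$. If not, then $f(g_j)=g_lc$ with $l>j$ and $c\notin e_lA$. But
\[g_l\,c\,e_j\cdots e_1=f(g_0)\in g_{l-1}A=g_le_lA,\]
which contradicts \eqref{coprime}. So $f(g_j)=g_ja_j$ with $a_j\in A^t$, and the relation $g_{j-1}=g_je_j$ gives
\[e_ja_{j-1}=a_je_j\qquad\text{for } j>i.\]
If $t=0$, the $a_j$ are equal scalars. If $t\ne0$ and $t<n$, then $A^t=0$. It remains to show that $f=0$ when $t\ge n$.

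Set $B=U(L^{>t})$. By PBW, the multiplication map $A^{\le t}\otimes_kB\to A$ is injective. For $e\in B$ of even degree and $a\in A^t$, one has
\[ea=\sum a_{(1)}\,(e\triangleleft a_{(2)}),\]
where $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$, and $\triangleleft$ is the right adjoint action, which preserves $B$. For $j\gg0$ we have $e_j\in B$. Writing $a=a_{j-1}$, we obtain
\begin{equation}\tag{$**$}\label{adjoint}
\sum a_{(1)}\otimes(e_j\triangleleft a_{(2)})=a_j\otimes e_j\qquad\text{in }A^{\le t}\otimes_kB.
\end{equation}
The component of \eqref{adjoint} in $A^t\otimes B$ says that $a_{j-1}=a_j$. So $a$ does not depend on $j$, for $j\gg0$.

Suppose $a\ne0$. Let $s\ge1$ be minimal such that $\Delta(a)$ has a nonzero component in $A^{t-s}\otimes A^s$. Write this component as $\sum_r w_r\otimes\xi_r$, with the $w_r$ linearly independent and the $\xi_r$ nonzero. Coassociativity and the minimality of $s$ show that each $\xi_r$ is primitive. The component of \eqref{adjoint} in $A^{t-s}\otimes B$ gives $[e_j,\xi_r]=e_j\triangleleft\xi_r=0$ for all $j\gg0$. This contradicts \ref{sequence}(3). Hence $a=0$ and $f=0$.
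\end{proof}

Let $\cN$ be the class of $A$-modules filtered by the $N(-i)$ with $i\in\mathbb Z$, and let $\cN_t$ be the class of those filtered by the $N(-i)$ with $i\ge t$. These classes are closed under extensions and direct sums. In the next lemma all maps have degree zero.

\begin{lemma}\label{wide}
Let $\varphi\colon V'\to V$ be a map of modules in $\cN$.
\begin{enumerate}[\quad\rm(1)]
\item If $V'\in\cN_t$, then $\ker\varphi\in\cN_t$. If $V\in\cN_t$, then $\operatorname{coker}\varphi\in\cN_t$.
\item The class $\cN_t$ is closed under colimits.
\item There is no nonzero map from $N$ to a module in $\cN_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a filtration $(V_\alpha)$ of $V$, and let $f\colon N(-i)\to V$ be nonzero. If $f(g_0)\in V_\alpha$, then the whole image of $f$ lies in $V_\alpha$, since the $e_j$ act injectively on $V/V_\alpha$. The least such $\alpha$ is a successor $\beta+1$, and the induced map $N(-i)\to V_{\beta+1}/V_\beta$ is nonzero. By Proposition \ref{brick}, this quotient is $N(-i)$ and the induced map is bijective. This proves (3). It also shows that $f$ is injective, and that passing from $V$ to $\operatorname{coker}f$ kills the $\beta$th quotient of the filtration and leaves the others unchanged.

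Call a submodule $P\subseteq V$ \emph{saturated} if, for every $\beta$, the surjection
\[V_{\beta+1}/V_\beta\longrightarrow(P+V_{\beta+1})/(P+V_\beta)\]
is zero or bijective. Then $V/P$ is filtered by some of the quotients $V_{\beta+1}/V_\beta$. The union of a chain of saturated submodules is saturated. If $P$ is saturated, then by the first paragraph so is the preimage in $V$ of the image of any map $N(-i)\to V/P$.

Let $(V'_\gamma)$ be a filtration of $V'$. Transfinite induction now shows that each $\varphi(V'_\gamma)$, and $\varphi(V')$ itself, is saturated. This gives the assertion about cokernels. The submodules $V'_\gamma\cap\ker\varphi$ filter $\ker\varphi$, and their successive quotients are the kernels of the maps $V'_{\gamma+1}/V'_\gamma\to V/\varphi(V'_\gamma)$. Each of these maps is zero or injective, which completes the proof of (1).

Finally, a colimit is the cokernel of a map between direct sums, so (2) follows from (1).
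\end{proof}

\section{Finite injective dimension}

We deduce Theorem A from the following statement, in which the ring need not be Gorenstein or of finite Krull dimension.

\begin{theorem}\label{acyclic}
A commutative Noetherian ring $R$ is locally complete intersection if and only if every acyclic self-orthogonal object of $\K$ is zero.
\end{theorem}

\begin{proof}
The ``only if'' part follows from Theorem \ref{lci}. For the other, suppose that some $R_\fp$ is not a complete intersection. Injective $R_\fp$-modules are injective over $R$, and $R$-linear maps between them are $R_\fp$-linear. So we may replace $R$ by $R_\fp$ and use the notation of Section 4.

View the $e_j$ as morphisms in $\K$, and let $X$ be the homotopy colimit of
\[\ir k\xrightarrow{\ e_1\ }\Sigma^{|e_1|}\ir k\xrightarrow{\ e_2\ }\Sigma^{|e_1|+|e_2|}\ir k\longrightarrow\cdots.\]
The cohomology of these complexes sits in degrees tending to $-\infty$, so $X$ is acyclic. The module $\h(X)$ is the colimit of copies of $E$ along the left multiplications by the $e_j$. From now on we regard $\h$ as taking values in $A$-modules.

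We claim that $\h(X)$ is in $\cN_0$ and contains $N$. The right $A$-module $E$ is free on the ordered PBW monomials $w$ in a basis of $L^{<n}$. Set $F_t=\bigoplus_{|w|\le t}wA$, so that $F_0=A$. Since $L^{\ge n}$ is an ideal, moving an element of it past $w$ produces only additional terms $w'y$, where $w'$ is a proper subword of $w$ and $y\in L^{\ge n}$. Consequently
\[e_jw\equiv we_j\pmod{F_{|w|-1}}.\]
So left multiplication by $e_j$ preserves each $F_t$, and on $F_t/F_{t-1}=\bigoplus_{|w|=t}wA$ it sends $wa$ to $we_ja$. Passing to the colimit gives a filtration of $\h(X)$ that starts with $N$, and whose $t$th quotient is a direct sum of copies of $N(-t)$. This proves the claim. It follows that $\h(\Sigma^{-i}X)\in\cN_1$ for $i\ge1$.

Let $Z\to X\to W\to$ be the triangle of Proposition \ref{cells}, and let $(Z_\alpha)$ be the filtration of $Z$. We show by transfinite induction that $\h(Z_\alpha)\in\cN_1$. The complex $Q=Z_{\alpha+1}/Z_\alpha$ has $\h(Q)\in\cN_1$, and there is an exact sequence
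\[\h(Q)(-1)\to\h(Z_\alpha)\to\h(Z_{\alpha+1})\to\h(Q)\to\h(Z_\alpha)(1).\]
By \ref{wide}(1), the cokernel of the first map and the kernel of the last are in $\cN_1$. Hence so is $\h(Z_{\alpha+1})$. At limit ordinals, use \ref{wide}(2). Thus $\h(Z)\in\cN_1$.

If $W$ were zero, then $N$ would embed in $\h(X)\cong\h(Z)$, contradicting \ref{wide}(3). So $W$ is acyclic, self-orthogonal and nonzero.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (1), so that $R$ is Gorenstein of finite dimension $d$. If $M$ has infinite injective dimension, then $\tr M\ne0$. Theorem \ref{lci} and \ref{gor}(2) then show that, whenever $2n>d$, one has $\Ext^i_R(M,M)\ne0$ for some $i$ with $2n\le i\le2n+d$. This proves the last assertion of the theorem, and with it (2). Clearly (2) implies (3).

(1)$\Rightarrow$(4). Set $X=\tr M$ and $Y=\tr N$. By \ref{gor}(2), there is a $t$ with $\Hom_\K(X,\Sigma^iY)=0$ for $i>t$. In the triangle $Z\to X\to W\to$ of Proposition \ref{cells}, we have $W=0$ by Theorem \ref{acyclic}. So $X$ is isomorphic to a complex filtered by sums of $\Sigma^{-n}X$ with $n\ge1$, and \ref{eklof} gives $\Hom_\K(X,\Sigma^tY)=0$. By descending induction $\Hom^*_\K(X,Y)=0$, and (4) follows from \ref{gor}(2).

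(3) or (4)$\Rightarrow$(1). In either case $R$ is Gorenstein of finite Krull dimension $d$; under (3), this follows by taking $M=R$. Suppose $R$ is not locally complete intersection. Theorem \ref{acyclic} gives a nonzero acyclic self-orthogonal $W\in\K$. By \ref{gor}(1), the module $M=Z^0W$ has infinite injective dimension and satisfies $\Ext^i_R(M,M)=0$ for all $i\ge1$. So (3) fails. For $N=Z^0(\Sigma^{-d-1}W)$ and $i\ge1$ we have
\[\Ext^i_R(M,N)\cong\Hom_\K(W,\Sigma^{i-d-1}W).\]
This is zero for $i>d+1$ and nonzero for $i=d+1$. So (4) fails too.
\end{proof}

\begin{remark}
When $R$ is a regular ring of finite Krull dimension modulo a regular sequence, \cite[Corollary 1]{Bu} needs only one even self-extension group to vanish, and it applies to complexes whose cohomology is bounded above. For an arbitrary locally complete intersection ring, Theorem A needs $d+1$ consecutive groups and is stated for modules. We do not know whether those two refinements hold without a presentation of $R$.
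\end{remark}

\section{Applications}

We now prove the two corollaries from the introduction.

\begin{proof}[Proof of Corollary \ref{cor1}]
If $R$ has Noetherian cohomology, the condition on modules holds by \ref{operators}(4). Conversely, if that condition holds, then $R$ is a complete intersection by Theorem A. The kernel of a surjection from a regular local ring onto a complete intersection is generated by a regular sequence. So $R$ has Noetherian cohomology by \ref{operators}.
\end{proof}

Over an Artinian Gorenstein local ring, every module is Gorenstein projective and every projective module is free. Corollary \ref{cor2} is therefore a special case of the following result.

\begin{cor}
Let $R$ be a commutative Gorenstein ring of finite Krull dimension. Then $R$ is locally complete intersection if and only if every Gorenstein projective module $G$ with $\Ext^i_R(G,G)=0$ for all $i\ge1$ is projective.
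\end{cor}

\begin{proof}
If $R$ is locally complete intersection, then such a $G$ has finite projective dimension by Theorem A and \ref{gor}, and so is projective.

Otherwise, let $M=Z^0W$ be the Gorenstein injective module from the proof of Theorem A. By \cite[Chapter 11]{EJ} there is an exact sequence $0\to P\to G\to M\to0$, with $G$ Gorenstein projective and $P$ of finite projective dimension. For $i\ge1$, the groups $\Ext^i_R(M,M)$, $\Ext^i_R(P,M)$ and $\Ext^i_R(G,P)$ vanish. Hence $\Ext^i_R(G,M)=0$, and then $\Ext^i_R(G,G)=0$. The module $G$ is not projective, because $M$ has infinite projective dimension.
\end{proof}

\begin{chunk}
As an example, let $k$ be a field and
\[R=k[x,y,z]/(xy,\,xz,\,yz,\,x^2-y^2,\,x^2-z^2).\]
This is a Gorenstein ring of length five with $\fm^3=0$, and it is not a complete intersection. A finitely generated $R$-module with no self-extensions in positive degrees is free \cite{HSV}. By Corollary \ref{cor2}, there is nevertheless a non-free $R$-module with no self-extensions in positive degrees. So the use of infinitely generated modules in Theorem A cannot be avoided.
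\end{chunk}

\end{document}
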